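\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ham}{Ham}

\title[Integrable systems on energy levels and folds]{Integrable systems on energy levels and folded symplectic manifolds:\\ From obstructions to flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed orientable hypersurface in a symplectic manifold of dimension at least four is carried by a $C^0$-small isotopy to a smooth hypersurface whose characteristic flow is Liouville integrable, with smooth integrals, and has zero topological entropy. In particular the topology of a regular energy level never obstructs smooth integrability on that level. It follows that every folded symplectic form on a closed oriented manifold can be deformed, keeping its fold and its cohomology class, to one that admits a folded integrable system. A closed oriented manifold of even dimension carries such a system if and only if it is stably almost complex. The proof has two parts. A cobordism argument shows that every characteristic flow has a return map which is a product of piecewise symplectic involutions. Hamiltonian plugs with discontinuous holonomy then make this return map periodic.
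\end{abstract}

\maketitle

\section{Introduction}

This article is about the existence of integrable systems along a hypersurface. A closed hypersurface $Y$ of a symplectic manifold $(M^{2n},\omega)$ is foliated by its \emph{characteristics}, which are the orbits of every Hamiltonian having $Y$ as a regular energy level. The fold of a folded symplectic manifold carries a foliation of the same kind. In both settings one looks for $n$ commuting functions whose Liouville tori fill almost all of the hypersurface. One would like to know which features of the topology of $Y$, or of its position in $M$, rule this out.

Strong obstructions are known when the integrals are tame. Fomenko \cite{Fom} proved that a three-dimensional energy level with a Morse--Bott integral is a graph manifold. The same holds for stratified integrals \cite{EG}, and the Reeb case is treated in \cite{GHS}. For geodesic flows, analytic integrability restricts the fundamental group \cite{Koz,Tai}, and it has recently been shown to force zero topological entropy \cite{CJ,LLZ}. For general smooth integrals the picture is much less complete. Bolsinov and Taimanov \cite{BT} found integrable geodesic flows of positive entropy on certain torus bundles. A construction of Brailov, recalled in \cite[Section 6]{CM}, puts an integrable system on any symplectic manifold by filling it with disjoint Darboux balls. That construction gives nothing along a hypersurface, because the tori contained in $Y$ have to follow the characteristics.

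Cardona and Miranda \cite{CM} met this difficulty on singular symplectic manifolds. They defined folded integrable systems, proved an action-angle theorem for them and took up the problem of global existence. Their general existence result concerns dimension four, and the folded forms obtained by desingularizing a $b$-symplectic form whose critical set is the mapping torus of a periodic map. The foliation of the fold is then periodic from the outset.

Here we show that there is no topological obstruction, in any dimension. Every closed orientable hypersurface of a symplectic manifold of dimension at least four can be moved by a $C^0$-small isotopy to an integrable one (Theorem \ref{thm:main}). Every recurrent characteristic of the new hypersurface is quasi-periodic, so its topological entropy is zero. This applies, for instance, to the unit cotangent bundle of a hyperbolic manifold. It also shows that every closed orientable $3$-manifold, graph manifold or not, is an integrable energy level (Corollary \ref{cor:levels}). To our knowledge these statements are new already in dimension three. For folded symplectic manifolds we obtain a complete existence theorem up to deformation (Theorem \ref{thm:folded}), and the deformation cannot be dispensed with. As a result we determine the closed oriented manifolds that carry a folded integrable system (Corollary \ref{cor:folded}).

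The method is to cut the flow into pieces and to reconnect them so that they close up. We attach to a characteristic flow the class of its return map in a group of piecewise symplectic maps, taken modulo transpositions. This class turns out to be invariant under deformation and under cutting and pasting, and a cobordism argument shows that it vanishes. We then construct an arbitrarily thin plug whose holonomy is $x\mapsto -x$ on a ball and the identity outside it. These discontinuous maps generate enough of the group to turn the return map into an involution.

Several ingredients have precedents. Plugs, and the use of a mirror copy to cancel holonomy, go back to Wilson \cite{Wil}. Volume-preserving and Hamiltonian plugs were used by G.~Kuperberg \cite{Kup} and by Ginzburg and Herman (see \cite{Gin}) to destroy closed orbits. Those plugs have trivial holonomy, whereas ours are built to reconnect sets of positive measure. The algebra of Section \ref{sec:exchanges} is modelled on that of interval exchange groups \cite{Vor} and topological full groups \cite{Nek}. The Morse-theoretic argument of Section \ref{sec:return} is in the spirit of the cut-and-paste invariants of \cite{KKNO}, and the final passage from tori to functions is Brailov's cut-off.

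The integrals we obtain are smooth but very degenerate, as they must be by \cite{Fom,EG}. Integrability holds on the hypersurface itself, and nothing is claimed about the neighbouring levels of a defining function. The existence problem on $b$-symplectic manifolds is not settled here.

\textbf{Organization of this article:} Section 2 fixes the definitions and states the results that we quote. Section 3 contains two motivating examples. In Section 4 we study piecewise symplectic maps. In Section 5 we prove that return maps are products of transpositions (Theorem \ref{thm:vanish}). Section 6 constructs the plug (Proposition \ref{prop:plug}). Section 7 contains the approximation theorem (Theorem \ref{thm:main}) and its consequences for folded symplectic manifolds (Theorem \ref{thm:folded}), and ends with some remarks on sharpness.

\section{Preliminaries}

Throughout, $n\geq 2$ and $d=n-1$. Manifolds and maps are smooth unless stated otherwise, and Hamiltonian vector fields are defined by $\iota_{X_f}\omega=-df$.

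\subsection{Basics on Hamiltonian structures}

\begin{defi}
A \textbf{Hamiltonian structure} on a closed oriented manifold $Y^{2d+1}$ is a closed $2$-form $\Omega$ of rank $2d$ at every point. Two Hamiltonian structures are \textbf{homotopic} if they are joined by a smooth path of cohomologous Hamiltonian structures.
\end{defi}

The line field $\ker\Omega$ is oriented by $\Omega^d$ and the orientation of $Y$. We write $X$ for a positive vector field spanning it, and call the orbits of $X$ characteristics. A hypersurface of $Y$ transverse to $X$ is symplectic, and the holonomy maps between such transversals are symplectic.

A closed oriented hypersurface of $(M^{2n},\omega)$ inherits a Hamiltonian structure, and an isotopy of the hypersurface gives a homotopy. Conversely, if $\lambda$ is a $1$-form on $Y$ with $\lambda(X)>0$, then $\Omega+d(s\lambda)$ is symplectic on $Y\times(-\varepsilon,\varepsilon)$ for small $\varepsilon$. By the coisotropic neighbourhood theorem \cite{Got}, the restriction of $\omega$ to a hypersurface determines $\omega$ near its compact subsets.

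\begin{defi}\label{def:integrable}
A hypersurface $Y\subset(M^{2n},\omega)$ is \textbf{integrable} if there are Poisson commuting functions $f_1,\dots,f_n\in C^\infty(M)$, with $f_1|_Y=0$, whose Hamiltonian vector fields are tangent to $Y$ and are linearly independent at almost every point of $M$ and at almost every point of $Y$.
\end{defi}

If $Y$ is a regular level of $H$, then $\{H,f_i\}=0$ on $Y$, and $f_2|_Y,\dots,f_n|_Y$ are independent almost everywhere. So $H$ is Liouville integrable on this energy level, in the sense of \cite{BT}.

\subsection{Basics on folded symplectic manifolds}

A closed $2$-form $\omega$ on $M^{2n}$ is \textbf{folded symplectic} if $\omega^n$ vanishes transversally, along a hypersurface $Z$ called the fold, and the restriction $\Omega$ of $\omega$ to $Z$ has rank $2n-2$. Suppose that $M$ is closed and oriented. Then $\Omega$ is a Hamiltonian structure, and by \cite[Theorem 1]{CGW} the fold has a neighbourhood $Z\times(-a,a)$ on which
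\begin{equation}\label{eq:fold}
\omega=\varpi^*\big(\Omega+d(s\lambda)\big),\qquad \varpi(y,w)=(y,w^2).
\end{equation}

\begin{defi}[\cite{CM}]
A \textbf{folded integrable system} is a set of $n$ functions which have smooth Hamiltonian vector fields and commute with respect to $\omega$, these vector fields being independent on a dense subset of $M$ and on a dense subset of $Z$.
\end{defi}

\subsection{Results from symplectic topology}

\begin{theorem}[Banyaga \cite{Ban}]\label{thm:banyaga}
A compactly supported Hamiltonian diffeomorphism is a product of Hamiltonian diffeomorphisms supported in members of any given open cover. The Hamiltonian group of a closed connected symplectic manifold is perfect.
\end{theorem}

\begin{theorem}[Gromov, McDuff; see \cite{McD} and {\cite[Chapter 10]{EM}}]\label{thm:h}
\leavevmode
\begin{enumerate}
\item On a compact connected manifold with non-empty boundary, a non-degenerate $2$-form is homotopic, through non-degenerate forms, to a symplectic form in any prescribed cohomology class.
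\item On a closed oriented manifold of odd dimension, a $2$-form of maximal rank is homotopic, through such forms, to a Hamiltonian structure in any prescribed class. Two cohomologous Hamiltonian structures joined by a path of $2$-forms of maximal rank are homotopic.
\end{enumerate}
\end{theorem}

We also use that the complex bordism groups vanish in odd degrees \cite{Mil}. Finally, we use the following standard fact. On a connected symplectic manifold, compactly supported Hamiltonian diffeomorphisms act transitively on the germs of symplectic charts, and on pairs of such germs at two distinct points.

\section{Motivating examples}

\subsection{A fold with no integrable system}\label{ssec:anosov}
Let $M$ be the double of the unit cotangent disc bundle of a closed hyperbolic manifold, with the folded form induced by the canonical one. The characteristic flow on $Z$ is the geodesic flow, which has a dense orbit. If $X_f$ is smooth, its flow preserves $\omega$ and hence $Z$, and $\iota_{X_f}\Omega=-d(f|_Z)$. So $f|_Z$ is constant along characteristics, hence constant, and $X_f|_Z$ lies in the line field $\ker\Omega$. Therefore $M$ has no folded integrable system. Since the flow is Anosov, the same holds for all nearby folded forms. A general existence theorem must thus allow deformations that are not $C^\infty$-small.

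\subsection{Linear flows on tori}
The return map of a linear flow on $\T^{2d+1}$ is a translation $x\mapsto x+v$ of $\T^{2d}$. If the flow could be modified so as to insert the holonomy $x\mapsto -x$, the return map would become the involution $x\mapsto v-x$, and all orbits would close. As $-\id$ is not isotopic to the identity, no continuous family of transversal flows does this. It becomes possible once we allow a set of orbits of measure zero to be trapped, because the holonomy may then be discontinuous.

\section{Piecewise symplectic maps}\label{sec:exchanges}

\subsection{Tiles and exchanges}
Let $S$ be a symplectic manifold of dimension $2d$ without boundary. A \emph{half-space} in an open set $V\subset S$ is a set $\{u\leq0\}$, where $u\in C^\infty(V)$ and $du$ does not vanish.

\begin{defi}
A \textbf{tile} is a relatively compact subset of $S$ which, near each point of $S$, is obtained from finitely many half-spaces by unions, intersections and complements. An \textbf{exchange} $\phi:D\to D'$ between two tiles is given by finite partitions $D=\bigsqcup D_i$ and $D'=\bigsqcup D_i'$ into tiles, and by symplectic embeddings $\phi_i$ of neighbourhoods of $\overline{D_i}$ with $\phi_i(D_i)=D_i'$. We identify tiles, and exchanges, that agree almost everywhere.
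\end{defi}

Tiles are preserved by finite unions, intersections and differences, and by diffeomorphisms defined near their closures. The boundary of a tile has measure zero, and a tile can be cut into finitely many arbitrarily small ones. Compositions and inverses of exchanges are exchanges. We write $G(D)$ for the group of exchanges of $D$ onto itself. We write $G(S)$ for the union of these groups, each exchange being extended by the identity.

A \emph{$k$-cycle} is an exchange that permutes $k$ disjoint tiles cyclically, is the identity elsewhere, and has trivial $k$-th power. These tiles, which may be empty, are its \emph{legs}. A $2$-cycle is called a \emph{transposition}, and every $k$-cycle is a product of transpositions. Let $\Sym(D)$ and $\Alt(D)$ be the subgroups of $G(D)$ generated by the transpositions and by the $3$-cycles, and define $\Sym(S)$ and $\Alt(S)$ likewise. These subgroups are normal. We set
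$$K=G(\R^{2d})/\Sym(\R^{2d}).$$

\begin{lemma}\label{lem:class}
The group $K$ is abelian. An exchange $\phi$ of a tile onto itself, in any symplectic manifold of dimension $2d$, has a class $[\phi]\in K$. This class is additive under composition and disjoint union, is invariant under conjugation by exchanges, and vanishes on transpositions and on compactly supported Hamiltonian diffeomorphisms.
\end{lemma}

\begin{proof}
Given $\phi,\psi\in G(\R^{2d})$, let $\tau$ transpose a cube containing both supports with a disjoint translate. Then $\tau\psi\tau$ commutes with $\phi$ and equals $\psi$ in $K$. So $K$ is abelian.

Using Darboux charts, any tile can be mapped by an exchange onto a tile of $\R^{2d}$, and we define $[\phi]$ by transporting $\phi$. Two choices with disjoint images give results that are conjugate by a transposition. Any two choices can be compared with a third one disjoint from both. So the class is well defined, and all its properties but the last are immediate.

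By Theorem \ref{thm:banyaga}, it suffices to prove the last property for a Hamiltonian diffeomorphism supported in a small Darboux ball. We may embed this ball in the torus $\T^{2d}$, which is itself a tile. The class defines a homomorphism from the perfect group $\Ham(\T^{2d})$ to the abelian group $K$, and such a homomorphism is zero.
\end{proof}

\begin{lemma}\label{lem:induce}
Let $\phi\in G(D)$, and let $T\subset D$ be a tile with $D=T\cup\phi T\cup\dots\cup\phi^kT$ for some $k$. Then the first return map $\phi_T$ is an exchange of $T$, and $\phi=(\phi_T\sqcup\id)\,c$ with $c\in\Sym(D)$. In particular $[\phi]=[\phi_T]$.
\end{lemma}

\begin{proof}
The return time is bounded, and the set $T_j\subset T$ where it equals $j$ is a tile. Let $c$ be the product of the $j$-cycles with legs $T_j,\phi T_j,\dots,\phi^{j-1}T_j$ which agree with $\phi$ on all legs but the last. The formula holds on each leg.
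\end{proof}

\begin{lemma}\label{lem:parity}
Let $D$ be a tile with non-empty interior. Every element of $\Sym(D)$ is congruent modulo $\Alt(D)$ to a single transposition.
\end{lemma}

\begin{proof}
We first show that two transpositions $\tau,\tau'$ with a common leg $T$ are congruent. Fix four Darboux balls in $D$ with disjoint closures. After cutting $T$ into small tiles, we may assume that $T$ embeds in each ball and that each of $T$, $\tau T$, $\tau'T$ meets at most one ball. Let $\tau''$ transpose $T$ with a copy of it in a ball that meets none of the three. Then $\tau\tau''$ and $\tau''\tau'$ are $3$-cycles, so $\tau\tau'\in\Alt(D)$.

It is now enough to treat a product $\tau_1\tau_2$ of two transpositions. Let $T$ be the intersection of a leg of $\tau_1$ with a leg of $\tau_2$. Write $\tau_1=\tau_1'\tau_{1,T}$ and $\tau_2=\tau_{2,T}\tau_2'$, where $\tau_{i,T}$ is the part of $\tau_i$ with leg $T$ and $\tau_i'$ is the rest. By the first paragraph, $\tau_1\tau_2\equiv\tau_1'\tau_2'$. The legs have only shrunk, and the two chosen ones are now disjoint. After doing this for all four pairs of legs, we have two transpositions with disjoint supports, and their product is a transposition.
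\end{proof}

\subsection{Ball reflections}
Let $e$ be a symplectic embedding into $S$ of a neighbourhood of a closed round ball $\mathbb B\subset\R^{2d}$ centred at the origin. The \textbf{ball reflection} $\sigma_e\in G(S)$ is given by $e(x)\mapsto e(-x)$ on $e(\mathbb B)$, and by the identity elsewhere.

\begin{prop}\label{prop:generate}
If $S$ is connected, the group $\mathcal R$ generated by the ball reflections contains $\Alt(S)$.
\end{prop}

Given symplectic embeddings $e_1,e_2,\dots$ of a neighbourhood of the closure of a tile $D\subset\R^{2d}$, with the tiles $e_i(D)$ disjoint, we write $(12)_D$, $(123)_D$ and so on for the exchanges that permute the $e_i(D)$ by means of the maps $e_je_i^{-1}$.

\begin{claim}\label{claim}
Let $e_1,e_2,e_3$ be germs at $q\in\R^{2d}$ of symplectic embeddings into $S$, with the points $e_i(q)$ distinct. Then $q$ has a neighbourhood $U$ such that $(123)_D\in\mathcal R$ for every tile $D$ with $\overline D\subset U$.
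\end{claim}

\begin{proof}
Fix a small ball $\mathbb B$ and a point $p\in\partial\mathbb B$. By transitivity on pairs of germs, there is a symplectic embedding $e$ of a neighbourhood of $\mathbb B$ such that
$$e(p+y)=e_1(q+y),\qquad e(-p-y)=e_2(q+y)\qquad\text{for small } y.$$
Let $U$ be a small open ball around $q$, and let $\Pi=\{q+y\in U: p+y\in\mathbb B\}$. This is a half-space in $U$ with $q$ on its boundary. On $e_1(U)\cup e_2(U)$, the reflection $\sigma_e$ acts as $(12)_\Pi$.

For $\chi\in\Ham_c(U)$, let $\tilde\chi$ be the symplectomorphism of $S$ that acts as $\chi$ on both $e_1(U)$ and $e_2(U)$ and is the identity elsewhere. The ball reflection $\tilde\chi\sigma_e\tilde\chi^{-1}$ acts as $(12)_{\chi\Pi}$ on these two sets, and as $\sigma_e$ elsewhere. Multiplying two such reflections, we get $(12)_E\in\mathcal R$ for every $E$ in the family of symmetric differences
$$\mathcal L=\{\chi\Pi\,\triangle\,\chi'\Pi\ :\ \chi,\chi'\in\Ham_c(U)\}.$$
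If $U$ is small enough, the same argument gives $(23)_E\in\mathcal R$ for $E\in\mathcal L$.

Let $\mathcal D$ be the family of tiles $D\subset U$ with $(123)_D\in\mathcal R$. It contains $\mathcal L$, and it is closed under disjoint unions and under differences of nested sets. The commutator of $(123)_D$ and $(12)_E$ is $(123)_{D\cap E}^{\pm1}$. So $D\cap E$ and $D\setminus E$ belong to $\mathcal D$ whenever $D\in\mathcal D$ and $E\in\mathcal L$. It follows that $\mathcal D$ contains the ring of sets generated by $\mathcal L$.

It remains to see that this ring contains every tile $D$ with $\overline D\subset U$. There are $\chi,\chi'$, supported arbitrarily near $q$, such that $q$ is exterior to $\chi\Pi$ and interior to $\chi'\Pi$. Then $\chi\Pi\triangle\chi'\Pi$ is an arbitrarily small neighbourhood of $q$, and $\chi\Pi\triangle\Pi$ agrees with $\Pi$ near $q$. The family $\mathcal L$ is invariant under $\Ham_c(U)$. This group is transitive on germs of half-spaces at boundary points, because a function with non-zero differential is part of a Darboux coordinate system. Hence every $z\in U$ has arbitrarily small neighbourhoods in $\mathcal L$, and every germ of a half-space with $z$ on its boundary is the germ of a member of $\mathcal L$. By the definition of a tile, each $z\in\overline D$ therefore has a neighbourhood $E_z\in\mathcal L$ such that $D\cap E_z$ lies in the ring. Finitely many of the sets $D\cap E_z$ cover $D$.
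\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generate}]
After cutting its legs, a $3$-cycle is a product of $3$-cycles of the form $(123)_D$. For $q\in\overline D$ the points $e_i(q)$ need not be distinct. So we choose two more germs $e_4,e_5$ at $q$, with $e_4(q)$ and $e_5(q)$ distinct from each other and from $e_1(q),e_2(q),e_3(q)$. If a tile $D'\subset D$ lies close enough to $q$, the five tiles $e_i(D')$ are disjoint, and Claim \ref{claim} gives $(i\,4\,5)_{D'}\in\mathcal R$ for $i=1,2,3$. These three permutations generate the alternating group on five letters, so $(123)_{D'}\in\mathcal R$. By compactness of $\overline D$, we can cut $D$ into finitely many such tiles $D'$.
\end{proof}

\section{The return map of a Hamiltonian structure}\label{sec:return}

\subsection{Sections}
A \textbf{section} of $(Y,\Omega)$ is a finite union $\Sigma$ of disjoint closed $2d$-discs transverse to $X$ whose interiors meet every characteristic. By compactness, every orbit reaches the interior of $\Sigma$ in bounded time, both forwards and backwards. We regard $\Sigma$ as a tile in a slightly larger transversal. Sections exist by the following lemma, applied with $C=Y$.

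\begin{lemma}\label{lem:discs}
Let $C\subset Y$ be compact, let $\Sigma'$ be a finite union of closed discs transverse to $X$, and let $\eta>0$. There is a finite family of disjoint transverse discs, disjoint from $\Sigma'$, of diameter less than $\eta$ and within distance $\eta$ of $C$, such that every point of $C$ reaches the interior of one of them in a positive time less than $\eta$.
\end{lemma}

\begin{proof}
Compactness gives such a family, with $\eta/2$ in place of $\eta$, if we ignore disjointness. We correct its discs one at a time. An orbit meets $\Sigma'$ and the discs already corrected at a discrete set of times. So the next disc is covered by the interiors of finitely many small discs, each of which is moved off the previous ones by the flow for a small positive time. If these times are chosen distinct, the moved discs are also disjoint from each other.
\end{proof}

\begin{lemma}\label{lem:kappa}
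The first return map $\phi$ of a section is an exchange. Its class $\kappa(Y,\Omega)=[\phi]\in K$ does not depend on the section.
\end{lemma}

\begin{proof}
Follow the orbit of $x\in\Sigma$ for a time exceeding all return times, and let $h_1,\dots,h_k$ be the local holonomies from $x$ to its successive intersections with $\Sigma$. Near $x$, the return map equals $h_i$ on $h_i^{-1}(\Sigma)\setminus\bigcup_{j<i}h_j^{-1}(\Sigma)$. By compactness of $\Sigma$, it is an exchange.

If $\Sigma$ and $\Sigma''$ are disjoint sections, then by Lemma \ref{lem:induce} both give the same class as $\Sigma\sqcup\Sigma''$. By Lemma \ref{lem:discs}, any two sections are disjoint from a common third one.
\end{proof}

\subsection{Deformations, cutting and pasting}

\begin{lemma}\label{lem:homotopy}
Homotopic Hamiltonian structures have the same class $\kappa$.
\end{lemma}

\begin{proof}
It suffices to compare $\Omega$ with $\Omega+d\beta$ when $\beta$ is $C^\infty$-small. Cover $Y$ by the interiors of finitely many flow boxes, and split $\beta$ by a partition of unity. Flow boxes persist under small perturbations, so we may add the pieces one at a time. Thus we may assume that $\beta$ is supported in the interior of a flow box $\Delta\times[0,1]$, and that the kernel of $\Omega+\theta\,d\beta$ is transverse to the discs $\Delta\times\{t\}$ for all $\theta\in[0,1]$.

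The holonomy across the box then changes by a compactly supported symplectic isotopy $\psi_\theta$ of the interior of $\Delta\times\{1\}$. This isotopy is Hamiltonian, because $H^1_c(\R^{2d})=0$. Apply Lemma \ref{lem:discs} to the complement of the interior of a slightly larger flow box, and add the disc $\Delta\times\{1\}$. We obtain a section, for both forms, that meets the box only in this disc. The two return maps are $\phi$ and $\psi_1\phi$, and $[\psi_1]=0$ by Lemma \ref{lem:class}.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $Y_{ij}$, with $i,j\in\{0,1\}$, be four closed manifolds with Hamiltonian structures and with functions $u:Y_{ij}\to\R$. Suppose that the part $\{u<2\}$ does not depend on $j$, that the part $\{u>-2\}$ does not depend on $i$, and that these identifications respect the forms, the orientations and $u$, and are compatible on $\{|u|<2\}$. Then
$$\kappa(Y_{00})+\kappa(Y_{11})=\kappa(Y_{01})+\kappa(Y_{10}).$$
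\end{lemma}

\begin{proof}
Choose characteristic vector fields that depend only on $i$ on $\{u<3/2\}$ and only on $j$ on $\{u>-3/2\}$. Apply Lemma \ref{lem:discs} first to $\{|u|\leq1\}$, and then to $\{u\leq-1\}$ and $\{u\geq1\}$. This gives a section of each $Y_{ij}$ made of three families of discs. The first is common to the four manifolds, the second depends only on $i$, and the third only on $j$. Take $\eta$ so small that $u$ varies by less than $1/10$ on each disc and on each orbit segment between consecutive intersections with the section.

Call a disc \emph{inner} if $u\leq 0$ at its centre, and \emph{outer} otherwise. The section of $Y_{ij}$ is then $\Sigma_i^{\rm in}\sqcup\Sigma_j^{\rm out}$. The transitions from inner discs to inner discs depend only on $i$, and those from outer discs to outer discs only on $j$. A transition between discs of different types takes place in $\{|u|<1/5\}$, where the four manifolds agree. Let $T$ be the tile formed by the points at which such a transition starts.

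The manifolds $Y_{00}\sqcup Y_{11}$ and $Y_{01}\sqcup Y_{10}$ now have the same section
$$\Sigma_0^{\rm in}\sqcup\Sigma_1^{\rm in}\sqcup\Sigma_0^{\rm out}\sqcup\Sigma_1^{\rm out},$$
and it contains two copies of $T$. The second return map is the transposition of these two copies followed by the first return map. Hence the two classes agree.
\end{proof}

\subsection{Vanishing of the class}

\begin{prop}\label{prop:boundary}
If $W^{2n}$ is a compact symplectic manifold, then $\kappa(\partial W)=0$.
\end{prop}

\begin{proof}
Consider first a round sphere in $\C^n$, whose characteristics are the Hopf circles. Take a section made of discs $\Delta_1,\dots,\Delta_m$ on which the Hopf projection is injective. Remove from each $\Delta_i$ the circles that meet an earlier disc. What remains is a tile meeting every circle exactly once, and the return map to this tile is the identity. By Lemma \ref{lem:induce}, the class of the sphere is zero.

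Fix a quadratic form $Q_k$ of index $k$ on $\R^{2n}$ for each $k$, with $Q_0=|z|^2$. Let $f$ be a Morse function on $W$ with distinct critical values, having $\partial W$ as its maximal level and this level regular. Both Morse charts and Darboux charts can be taken positively oriented. So, after composing $f$ with a diffeomorphism supported in the interior, we may assume that $f=\mathrm{const}+Q_k$ in a Darboux chart at each critical point of index $k$. Orient the regular levels as boundaries of sublevel sets. By Lemma \ref{lem:homotopy}, the class of the level $\{f=c\}$ changes only when $c$ crosses a critical value.

We claim that the jump at a critical value $c$ depends only on the index $k$. Let the chart be $\{|z|<\rho\}$, and let $\chi$ be a cut-off function supported in $\{|z|<\rho/2\}$ and equal to $1$ near $0$. For small $\delta>0$ put
$$Y^-=\{f=c-\delta\},\qquad Y^+=\{f=c-\delta+2\delta\chi\}.$$
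Replacing $\chi$ by $(1-\theta)\chi+\theta$ gives an isotopy from $Y^+$ to $\{f=c+\delta\}$. So the jump is $\kappa(Y^+)-\kappa(Y^-)$. The hypersurfaces $Y^\pm$ agree outside $\{|z|<\rho/2\}$, and inside the chart they depend only on $k$, $\chi$ and $\delta$. Given two critical points of index $k$, possibly in different manifolds, we can use the same $\rho$, $\chi$ and $\delta$ for both. Lemma \ref{lem:cut}, with $u$ an increasing function of $|z|$ that goes from $-3$ to $3$ between $\rho/2$ and $\rho$, shows that the two jumps are equal.

Call this jump $j_k$. Then $\kappa(\partial W)$ is the sum of the $j_k$ over the critical points of $f$. On the unit ball, the function $|z|^2$ gives $j_0=0$. Adding to this function a cancelling pair of critical points, of indices $k$ and $k+1$, gives $j_k+j_{k+1}=0$ for $0\leq k<2n$. Hence all the $j_k$ vanish.
\end{proof}

\begin{theorem}\label{thm:vanish}
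For every Hamiltonian structure on a closed manifold, $\kappa(Y,\Omega)=0$. Moreover, there is a section $\Sigma$ whose return map belongs to $\Sym(\Sigma)$.
\end{theorem}

\begin{proof}
We may assume that $Y$ is connected. The plan is to show that $\Omega$ is homotopic to the boundary structure of a compact symplectic manifold.

The form $\Omega+ds\wedge\lambda$ is non-degenerate on $\R\oplus TY$. Choose a compatible complex structure $J$ on this bundle. Write $[\Omega]$ as a real linear combination of integral classes $a_1,\dots,a_k$. These classes define a map $Y\to(\C P^\infty)^k$. The target has cells only in even dimensions, so by \cite{Mil} and the Atiyah--Hirzebruch spectral sequence its odd complex bordism groups vanish. Hence $Y$ bounds a compact connected manifold $W$ over which the $a_i$ extend, and over which $J$ extends as a stable complex structure.

We now make this structure unstable. Let $\Gamma_n=SO(2n)/U(n)$. The fibration $\Gamma_n\to\Gamma_{n+1}\to S^{2n}$ shows that the map $\Gamma_n\to SO/U$ is $(2n-1)$-connected. It also shows that the kernel of this map on $\pi_{2n-1}$ is generated by the obstruction $o(S^{2n})$ to an almost complex structure on $S^{2n}$. So $J$ extends to an almost complex structure on $W$ minus a point, and the obstruction $o(W)$ at that point is an integer multiple of $o(S^{2n})$. These obstructions satisfy
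$$o(W\#W')=o(W)+o(W')-o(S^{2n}),$$
see \cite{Kahn}. For the complex torus, $o=0$. For $S^2\times S^{2n-2}$ we can take $o=2\,o(S^{2n})$, because its tangent bundle is the pull-back of $TS^{2n}$ by a Gauss map of degree $2$. After connected sums with copies of these two manifolds, we may therefore assume that $J$ extends to an almost complex structure on $W$. The class $[\Omega]$ still extends over $W$.

It follows that $\Omega$ extends to a non-degenerate $2$-form on $W$. By Theorem \ref{thm:h}(1), this form is homotopic to a symplectic form $\omega_W$ with $[\omega_W|_Y]=[\Omega]$. The restriction of a non-degenerate form to a hypersurface has maximal rank. So $\omega_W|_Y$ and $\Omega$ are homotopic Hamiltonian structures, by Theorem \ref{thm:h}(2). Lemma \ref{lem:homotopy} and Proposition \ref{prop:boundary} now give $\kappa(Y,\Omega)=0$.

For the last assertion, take any section $\Sigma_0$, with return map $\phi_0$, and identify it by an exchange with a tile of $\R^{2d}$. Since $[\phi_0]=0$, we have $\phi_0\sqcup\id\in\Sym(T)$ for some cube $T\supset\Sigma_0$. Enlarge $\Sigma_0$ to a section $\Sigma$ by adding parallel copies of a small Darboux ball, in a flow box disjoint from $\Sigma_0$. With enough copies, $T\setminus\Sigma_0$ can be mapped into $\Sigma\setminus\Sigma_0$ by an exchange. Then $\phi_0\sqcup\id\in\Sym(\Sigma)$, and by Lemma \ref{lem:induce} the return map of $\Sigma$ lies in $\Sym(\Sigma)$ as well.
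\end{proof}

\section{Construction of the plug}

We work in $\C^d\times\R^2$, with coordinates $(x,t,s)$ and symplectic form $\omega_0+ds\wedge dt$, where $\omega_0$ is the standard form. The characteristics of $\{s=0\}$ are the lines parallel to $\partial_t$. Let $g=\pi|x|^2$. Its Hamiltonian flow $R_\theta$ has period $1$, its orbits are the Hopf circles, and $R_{1/2}=-\id$.

\subsection{Symmetric hypersurfaces}
We also use $g$ as a coordinate on $[0,\infty)$. Consider a regular surface $\mathcal P=\{\Phi(g,t,s)=0\}$ in $[0,\infty)\times\R^2$. We assume that $\Phi=s$ outside a compact set, and that $\mathcal P$ is a graph over the $(g,t)$-plane for $g$ near $0$. Then
$$P=\{\Phi(g(x),t,s)=0\}\subset\C^d\times\R^2$$
is a smooth hypersurface, with characteristic vector field
\begin{equation}\label{eq:field}
\Phi_g\,X_g+\Phi_s\,\partial_t-\Phi_t\,\partial_s .
\end{equation}
Along a characteristic, $g$ is constant, $x$ stays on a Hopf circle, and $(t,s)$ moves in the \emph{slice} of $\mathcal P$ at height $g$. At a regular value of $g|_{\mathcal P}$, the slice consists of one line $L_g$, running from $t=-\infty$ to $t=+\infty$, and finitely many circles. We define the \textbf{action} of $\mathcal P$ by
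$$\mathcal A(g)=\int_{L_g}s\,dt .$$

\begin{lemma}\label{lem:angle}
If $g(x)$ is a regular value, the characteristic that enters at $x$ from $t=-\infty$ leaves at $R_{-\mathcal A'(g(x))}(x)$.
\end{lemma}

\begin{proof}
Parametrize the lines $L_g$ by the flow of \eqref{eq:field}, with time $\tau$. Differentiating $\Phi=0$ with respect to $g$ gives $\Phi_g=\dot s\,\partial_gt-\dot t\,\partial_gs$. Since $s=0$ near both ends of $L_g$, integration by parts gives
$$\mathcal A'(g)=\int(\dot t\,\partial_gs-\dot s\,\partial_gt)\,d\tau=-\int\Phi_g\,d\tau .$$
By \eqref{eq:field}, $x$ is rotated by the angle $\int\Phi_g\,d\tau$.
\end{proof}

\subsection{A jump in the action}

\begin{lemma}\label{lem:jump}
Let $I$ be an open interval and let $\varepsilon>0$. There is a constant $c\in(0,1)$ with the following property. Let $g_0>\eta>0$, and let $B$ be a smooth function supported in $\{|g-g_0|<c\eta\}$ with $\sup|B|<c$. Then there is a surface $\mathcal P$ such that:
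\begin{enumerate}
\item $\mathcal P$ is the image of $\{s=0\}$ under an isotopy with compact support in $(g_0-\eta,g_0+\eta)\times I\times(-\varepsilon,\varepsilon)$;
\item $g|_{\mathcal P}$ has finitely many critical points, all non-degenerate;
\item at regular values, the action is $0$ for $g<g_0$ and $B(g)$ for $g>g_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a model, in which $g$ ranges over $\R$. Let $b(v)=\exp(-1/(1-v^2))$ for $|v|<1$, and $b(v)=0$ otherwise. Fix $\mu$ with $\mu\,b(0)\max b'>1$. The \emph{finger} is the surface parametrized by
$$(v,t)\longmapsto(g,t,s)=\big(v-\mu\,b(v)b(t),\ t,\ b(v)b(t)\big).$$
It is the image of the graph $s=b(g)b(t)$ under a linear shear. So it is embedded and agrees with $\{s=0\}$ outside a compact set. Shrinking the graph gives a compactly supported isotopy to $\{s=0\}$.

The critical points of the height $g$ on the finger are given by $t=0$ and $\mu\,b(0)b'(v)=1$. This equation has exactly two solutions $v_1<v_2$. The point $v_1$ is a non-degenerate saddle, at a height $g_*$, and $v_2$ is a non-degenerate minimum, at a lower height. Between the two critical heights the slice is a line together with a circle. Above $g_*$ it is a single line. At height $g_*$ it is a line with a loop attached at the saddle.

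Pick a point $z$ of this loop other than the saddle. For $g$ near $g_*$, a small disc around $z$ in the $(t,s)$-plane meets the slice in one arc. This arc belongs to the circle if $g<g_*$, and to the line if $g>g_*$. Choose area-preserving coordinates $(t',s')$ on the disc, depending smoothly on $g$, in which the arc is $\{s'=0\}$ oriented by $t'$. Fix a bump function $\gamma(t')$ of integral $1$, and replace the arc by the graph $s'=B(g)\gamma(t')$. This is possible whenever $B$ is supported near $g_*$ and is small in the supremum norm. It is achieved by an isotopy preserving $g$, so it creates no critical points. By Stokes' theorem, the action is unchanged for $g<g_*$, and increases by $B(g)$ for $g>g_*$.

The action of the unmodified finger is singular at $g_*$, and we cancel it with a mirror copy. A half-turn $(t,s)\mapsto(2t_0-t,-s)$ preserves the form $s\,dt$ and reverses the direction of $L_g$, so it changes the sign of the action. We place the modified finger first, and after it, at larger values of $t$, a half-turned copy of the unmodified finger. The total action is $0$ below $g_*$ and $B$ above $g_*$.

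Finally, we rescale $t$ and $s$ so that the slices are modified only within $I\times(-\varepsilon,\varepsilon)$. We also rescale $g$ so that $g_*$ goes to $g_0$ and the isotopy is supported in $\{|g-g_0|<\eta\}$. Rescaling $g$ does not change the slices. Hence the admissible size of $B$ is independent of $\eta$, and the admissible width of its support is proportional to $\eta$.
\end{proof}

\subsection{The reflection plug}

\begin{prop}\label{prop:plug}
Let $0<r<r'$, let $I$ be an open interval and let $\varepsilon>0$. There is a symmetric hypersurface $P$ with the following properties.
\begin{enumerate}
\item $P$ is the image of $\{s=0\}$ under an isotopy with compact support in $\{g<r'\}\times I\times(-\varepsilon,\varepsilon)$, which changes the coordinate $x$ by less than $\varepsilon$.
\item The function $g|_{\mathcal P}$ has finitely many critical points, all non-degenerate. If $g(x)$ is a regular value, the characteristic entering at $x$ leaves at $-x$ when $g(x)<r$, and at $x$ when $g(x)>r$.
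\item A forward or backward half-characteristic that stays in $\{t\in I\}$ is closed, or dense in an invariant $2$-torus, or asymptotic to a closed characteristic.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:angle}, we need an action of slope $1/2$ on $[0,r)$ and of slope $0$ beyond $r$. To keep the plug thin we use a sawtooth. For a large integer $m$, put $h=r/m$ and $g_k=kh$, and set
$$\mathcal A(g)=\tfrac12(g-g_k)\quad\text{for } g_k\leq g<g_{k+1},\ 0\leq k<m,\qquad \mathcal A(g)=0\quad\text{for } g\geq r.$$
Let $I_1$ and $I_2$ be the two halves of $I$, and let $c$ be the constant of Lemma \ref{lem:jump} for $I_2$ and $\varepsilon$. Take $0<\eta<\min(h/2,\,r'-r)$.

For $k=1,\dots,m$, let $\mathcal A_k^-$ and $\mathcal A_k^+$ be the affine functions that agree with $\mathcal A$ just to the left and just to the right of $g_k$. Let $\chi_k$ be a cut-off function equal to $1$ near $g_k$ and supported in $\{|g-g_k|<c\eta\}$. Put $B_k=(\mathcal A_k^+-\mathcal A_k^-)\chi_k$, so that $|B_k|\leq h$. Away from the points $g_k$ we have
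$$\mathcal A=\mathcal A_0+\sum_{k=1}^m B_k\,\mathbf 1_{\{g>g_k\}},$$
where $\mathcal A_0$ is smooth, is supported in $[0,r')$, and satisfies $|\mathcal A_0|\leq2h$.

Over $I_1$ we take the graph $s=\mathcal A_0(g)\gamma(t)$, where $\gamma$ is a fixed bump function of integral $1$. Over $I_2$ we insert the surfaces given by Lemma \ref{lem:jump} for the functions $B_k$; they occupy disjoint intervals of heights. For large $m$ we have $h<c$, and the graph lies in $\{|s|<\varepsilon\}$. The resulting surface $\mathcal P$ has action $\mathcal A$, which proves (2).

The isotopy producing the graph moves only $s$. The other isotopies are supported away from $g=0$ and change $g$ by less than $2\eta$. We lift them to $\C^d\times\R^2$ by dilating $x$ radially. This moves $x$ by at most $\sqrt{2\eta/\pi}$, which proves (1) for large $m$.

If a half-characteristic stays in $\{t\in I\}$, then $(t,s)$ rests at a critical point, converges to a saddle, or runs around a regular circle of its slice. In the first case the characteristic is a Hopf circle. In the second it is asymptotic to one. In the third it lies on the product of a Hopf circle with the circle of the slice, where by \eqref{eq:field} the flow is conjugate to a linear one. This proves (3).
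\end{proof}

\section{Constructions of integrable systems}

\subsection{From tori to integrals}
Let $Y$ be a closed hypersurface in $(M^{2n},\omega)$. We call an open set $V\subset Y$ a \textbf{Liouville piece} if there are commuting functions $h_1,\dots,h_n$ with independent differentials near $V$, such that $Y=\{h_1=0\}$ near $V$ and $h'=(h_2,\dots,h_n)$ makes $V$ a bundle with fibre $\T^n$ over an open subset of $\R^{n-1}$.

\begin{lemma}\label{lem:integrals}
If countably many disjoint Liouville pieces cover almost all of $Y$, then $Y$ is integrable, and almost every point of $Y$ lies on a Liouville torus contained in $Y$.
\end{lemma}

\begin{proof}
By Vitali's covering theorem, we can fill almost all of the base of each piece with disjoint closed balls $\{|h'-c_k|\leq\rho_k\}$. We enumerate all these balls by $k=1,2,\dots$. The tori over the $k$-th ball form a compact subset of $Y$, which thickens to a block
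$$N_k\cong\T^n\times\{|h_1|\leq\delta_k\}\times\{|h'-c_k|\leq\rho_k\}\subset M.$$
Choose the $\delta_k$ inductively, so small that $N_k$ meets $Y$ only in $\{h_1=0\}$, lies within distance $1/k$ of $Y$, and misses the previous blocks. In the interior of $N_k$ put $\xi=(h_1,h'-c_k)$ and
$$F_k=b_k(\xi)\,\xi,\qquad b_k=\exp\Big(-\frac1{\delta_k^2-h_1^2}-\frac1{\rho_k^2-|h'-c_k|^2}\Big).$$
Extended by zero, $F_k$ is a smooth map $M\to\R^n$. Its components commute, the first one vanishes on $Y$, and their Hamiltonian vector fields are tangent to $Y$. The Jacobian of $\xi\mapsto b_k(\xi)\xi$ is analytic and does not vanish at $\xi=0$. So $F_k$ has rank $n$ almost everywhere on $N_k$ and almost everywhere on $N_k\cap Y$.

The complement of $Y\cup\bigcup N_k$ is open. Fill almost all of it with disjoint closed Darboux balls. On such a ball $\{|z|\leq\rho\}$ use in the same way the map
$$\exp\big(-1/(\rho^2-|z|^2)\big)\,(|z_1|^2,\dots,|z_n|^2).$$
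We now have countably many maps with disjoint compact supports. Their sum, with positive coefficients decreasing fast enough, converges in $C^\infty$ and has the required properties.
\end{proof}

\subsection{Statement and proof of the approximation theorem}

\begin{theorem}\label{thm:main}
Let $Y$ be a closed orientable hypersurface in a symplectic manifold $(M^{2n},\omega)$ with $n\geq2$. Fix a Riemannian metric on $M$ and $\varepsilon>0$. There is a smooth isotopy $\Psi_\tau$ of $M$, compactly supported in the $\varepsilon$-neighbourhood of $Y$ and moving every point by less than $\varepsilon$, such that $Y'=\Psi_1(Y)$ has the following properties.
\begin{enumerate}
\item $Y'$ is integrable, and almost every point of $Y'$ lies on a Liouville torus contained in $Y'$.
\item Every characteristic of $Y'$ is closed, or dense in an invariant $2$-torus, or asymptotic in both directions to closed characteristics. In particular the characteristic flow has zero topological entropy.
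\end{enumerate}
\end{theorem}

\begin{proof}
The components of $Y$ can be modified separately, so we assume that $Y$ is connected.

\emph{Step 1: the holonomy to be inserted.} By Theorem \ref{thm:vanish} and Lemma \ref{lem:parity}, there are a section $\Sigma$, with return map $\phi$, and an element $a\in\Alt(\Sigma)$ such that $\iota=\phi\,a$ is a transposition.

Join the discs of $\Sigma$ by disjoint arcs which, near their endpoints, lie in slight enlargements of the discs, and which otherwise avoid $\Sigma$. Since $\dim Y\geq3$, generic such arcs are embedded and nowhere tangent to $X$. Thicken each arc to a thin band transverse to $X$. We obtain a connected open hypersurface $S\subset Y$ that contains $\Sigma$ and is relatively compact in a larger hypersurface transverse to $X$. By Proposition \ref{prop:generate},
$$a=\sigma_m\cdots\sigma_1\quad\text{in } G(S),$$
where the $\sigma_i$ are ball reflections.

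\emph{Step 2: insertion of the plugs.} For small $\delta$, a neighbourhood of $S$ in $M$ is symplectomorphic to $S\times(-\delta,\delta)^2$ with the form $\omega|_S+ds\wedge dt$. Here $Y=\{s=0\}$, $S=\{t=s=0\}$, and $X$ points along $\partial_t$. Choose disjoint intervals $I_1<\dots<I_m$ in $(0,\delta)$. Over $I_i$, insert the plug of Proposition \ref{prop:plug} in the Darboux ball of $\sigma_i$. The isotopies producing these plugs have disjoint supports. If $\delta$, and then the parameter $\varepsilon$ of Proposition \ref{prop:plug}, are small enough, they combine to an isotopy $\Psi_\tau$ as in the statement.

For almost every $x\in S$, the characteristic of $Y'$ through $x$ crosses all the plugs and comes out at $a(x)$. It then follows the old flow until it meets $S$ again. As $a$ is the identity outside $\Sigma$, the return map of $Y'$ to $\Sigma$ is $\phi\,a=\iota$ almost everywhere, and almost every characteristic through $S$ reaches $\Sigma$. Since $\iota^2=\id$, the characteristic through almost every point of $S$ is closed. The old return time to $\Sigma$ is bounded, so these closed characteristics cross $S$ at most $\ell$ times per period, for some constant $\ell$.

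\emph{Step 3: proof of (2).} Suppose that a characteristic crosses $S$ more than $\ell+1$ times during a time interval of length $T$, starting at $x\in S$. Then so do the characteristics through nearby points of $S$, within time $T+1$. Almost all of them are therefore closed, with period at most $T+1$. Periods are also bounded below, because the flow has no zeros. Passing to the limit, the characteristic through $x$ is closed.

A characteristic that is not closed thus crosses $S$ only finitely many times. Outside the plugs it follows the old flow, which always returns to $S$, and it passes from one plug to the next in a fixed order. So in each time direction it ends up inside a single plug. Proposition \ref{prop:plug}(3) now gives the trichotomy. An ergodic invariant measure is carried by recurrent points, so it lives on a closed orbit or on a $2$-torus with a linear flow, up to a time change. Such a measure has zero entropy, and the variational principle finishes the proof of (2).

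\emph{Step 4: proof of (1).} The characteristics that meet a critical level of $g$ in some plug form a set of measure zero. Every other characteristic either crosses $S$, or runs around a circle of a regular slice in one of the plugs.

The regular circles form finitely many families, parametrized by open intervals of values of $g$. After removing the coordinate hyperplanes $\{x_j=0\}$, the part of $Y'$ lying over each family is a Liouville piece, for the functions
$$\Phi(g(x),t,s),\ |x_1|^2,\ \dots,\ |x_d|^2 .$$

For the characteristics that cross $S$, remove from $\Sigma$ one leg of $\iota$ and a closed set of measure zero. This leaves an open set $Q$ such that each characteristic through $Q$ is closed, meets $Q$ once per period, and has trivial holonomy. The union of these characteristics is diffeomorphic to $Q\times S^1$, and it contains almost all the characteristics that cross $S$. Fill almost all of $Q$ with disjoint closed Darboux balls $\Delta$. By the coisotropic neighbourhood theorem, each tube $\Delta\times S^1$ has a neighbourhood modelled on $\Delta\times T^*S^1$, with $Y'$ given by the zero section. Removing the boundary of $\Delta$ and the coordinate hyperplanes, we again get a Liouville piece. Its functions are the fibre coordinate of $T^*S^1$ and $|x_1|^2,\dots,|x_d|^2$.

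These pieces are disjoint and cover almost all of $Y'$, so Lemma \ref{lem:integrals} applies.
\end{proof}

\begin{corollary}\label{cor:levels}
A closed oriented manifold of dimension $2n-1\geq3$ is diffeomorphic to an integrable hypersurface of some symplectic manifold if and only if it carries a $2$-form of maximal rank. In particular, every closed oriented $3$-manifold carries a nowhere vanishing smooth volume-preserving vector field with zero topological entropy and with a smooth first integral that is regular almost everywhere.
\end{corollary}

\begin{proof}
The condition is clearly necessary. If it holds, Theorem \ref{thm:h}(2) gives a Hamiltonian structure, and we apply Theorem \ref{thm:main} in $Y\times(-\varepsilon,\varepsilon)$. Closed oriented $3$-manifolds are parallelizable, so they satisfy the condition. Given a volume form $\nu$, the vector field defined by $\iota_X\nu=\Omega$ preserves $\nu$, and $f_2$ is its first integral.
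\end{proof}

\subsection{Folded integrable systems}

\begin{theorem}\label{thm:folded}
Let $(M^{2n},\omega)$ be a closed oriented folded symplectic manifold with $n\geq2$, and let $U$ be a neighbourhood of its fold $Z$. There is a smooth path $\omega_\tau$ of cohomologous folded symplectic forms with fold $Z$, starting at $\omega$ and equal to $\omega$ outside $U$, such that $(M,\omega_1)$ admits a folded integrable system. Its Hamiltonian vector fields are independent almost everywhere on $M$ and almost everywhere on $Z$.
\end{theorem}

\begin{proof}
Take a collar $Z\times(-a,a)\subset U$ as in \eqref{eq:fold}, so thin that $\hat\omega=\Omega+d(s\lambda)$ is symplectic on $\hat U=Z\times(-a^2,a^2)$. Apply Theorem \ref{thm:main} to the hypersurface $Z\times\{0\}$ of $\hat U$. Define $\omega_\tau=\varpi^*\Psi_\tau^*\hat\omega$ on the collar, and $\omega_\tau=\omega$ elsewhere. Since $\Psi_\tau$ has compact support, $\omega_\tau$ is smooth, and it differs from $\omega$ by an exact form. It is folded along $Z$, being the pull-back of a symplectic form by the fold map $\varpi$.

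For the form $\Psi_1^*\hat\omega$, almost all of $Z\times\{0\}$ is covered by Liouville pieces. Take the blocks $N_k\subset\hat U$ and the maps $F_k$ from the proof of Lemma \ref{lem:integrals}. The Hamiltonian vector field of a component $f$ of $F_k$ is tangent to $\{s=0\}$. So it has the form $X'(y,s)+s\,v(y,s)\,\partial_s$, with $X'$ tangent to the factor $Z$. It lifts through $\varpi$ to the smooth vector field
$$X'(y,w^2)+\tfrac12\,w\,v(y,w^2)\,\partial_w ,$$
which is the Hamiltonian vector field of $f\circ\varpi$ for $\omega_1$. The lifted fields are independent wherever the original ones are, including at points of $Z$, and the functions still commute.

The sets $\varpi^{-1}(N_k)$ are compact and disjoint, and they cover almost all of $Z$. The complement of $Z\cup\bigcup\varpi^{-1}(N_k)$ is open and symplectic, and we fill almost all of it with Darboux balls as in Lemma \ref{lem:integrals}. Finally we add up all the maps, with coefficients so small that both the functions and their Hamiltonian vector fields converge in $C^\infty$.
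\end{proof}

Cannas da Silva \cite{Can} proved that an oriented manifold of even dimension has a folded symplectic form if and only if it is stably almost complex. The form can be chosen in any cohomology class, and every orientable $4$-manifold satisfies the condition. Together with Theorem \ref{thm:folded}, this gives:

\begin{corollary}\label{cor:folded}
A closed oriented manifold of dimension $2n\geq4$ carries a folded symplectic form with a folded integrable system if and only if it is stably almost complex. The form can be chosen in any class of $H^2(M;\R)$. In particular every closed oriented $4$-manifold carries a folded integrable system.
\end{corollary}

We close with some remarks on the limits of these results.

\begin{itemize}
\item The $C^0$ topology in Theorem \ref{thm:main} cannot be replaced by the $C^1$ topology. A hypersurface $C^1$-close to the unit cotangent bundle of a closed hyperbolic manifold is fibrewise star-shaped, so it has positive entropy by \cite{MS}. By the argument of Section \ref{ssec:anosov}, conclusion (1) on its own already fails for $C^2$-small perturbations.

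\item When $n=2$ and $Y$ is not a graph manifold, the integral cannot be made Morse--Bott or stratified \cite{Fom,EG}. Theorem \ref{thm:main} shows that these obstructions come entirely from the regularity assumed of the critical set of the integral.

\item The $b$-symplectic case is more rigid. Suppose that the critical set is the mapping torus of a symplectomorphism whose action on $H_1$ has an eigenvalue of modulus greater than one. Every modular vector field is transverse to the fibres, so it has positive entropy by Manning's theorem \cite{Man}. Thus conclusion (2) of Theorem \ref{thm:main} has no $b$-symplectic analogue. Our plugs do not preserve transversality to the fibres, and we do not know whether every such manifold has a smooth $b$-integrable system whose Liouville tori are dense in the critical set.
\end{itemize}

\begin{thebibliography}{KKNO}

\bibitem[Ban]{Ban} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. 53 (1978), 174--227.

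\bibitem[BT]{BT} A. V. Bolsinov, I. A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}, Invent. Math. 140 (2000), 639--650.

\bibitem[Can]{Can} A. Cannas da Silva, \emph{Fold-forms for four-folds}, J. Symplectic Geom. 8 (2010), 189--203.

\bibitem[CGW]{CGW} A. Cannas da Silva, V. Guillemin, C. Woodward, \emph{On the unfolding of folded symplectic structures}, Math. Res. Lett. 7 (2000), 35--53.

\bibitem[CM]{CM} R. Cardona, E. Miranda, \emph{Integrable systems on singular symplectic manifolds: From local to global}, arXiv:2007.10314.

\bibitem[CJ]{CJ} X. Chen, X. Jiang, \emph{A proof of the analytic entropy conjecture}, arXiv:2610.14065.

\bibitem[EM]{EM} Y. Eliashberg, N. Mishachev, \emph{Introduction to the $h$-principle}, Graduate Studies in Mathematics 48, AMS, 2002.

\bibitem[EG]{EG} J. B. Etnyre, R. W. Ghrist, \emph{Stratified integrals and unknots in inviscid flows}, arXiv:math/9905009.

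\bibitem[Fom]{Fom} A. T. Fomenko, \emph{The topology of surfaces of constant energy in integrable Hamiltonian systems, and obstructions to integrability}, Math. USSR-Izv. 29 (1987), 629--658.

\bibitem[GHS]{GHS} H. Geiges, J. Hedicke, M. Sa\u{g}lam, \emph{Bott-integrable Reeb flows on $3$-manifolds}, arXiv:2302.07701.

\bibitem[Gin]{Gin} V. L. Ginzburg, \emph{Hamiltonian dynamical systems without periodic orbits}, arXiv:math/9811014.

\bibitem[Got]{Got} M. J. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. 84 (1982), 111--114.

\bibitem[Kah]{Kahn} P. J. Kahn, \emph{Obstructions to extending almost $X$-structures}, Illinois J. Math. 13 (1969), 336--357.

\bibitem[KKNO]{KKNO} U. Karras, M. Kreck, W. D. Neumann, E. Ossa, \emph{Cutting and pasting of manifolds; SK-groups}, Publish or Perish, 1973.

\bibitem[Koz]{Koz} V. V. Kozlov, \emph{Topological obstructions to the integrability of natural mechanical systems}, Soviet Math. Dokl. 20 (1979), 1413--1415.

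\bibitem[Kup]{Kup} G. Kuperberg, \emph{A volume-preserving counterexample to the Seifert conjecture}, Comment. Math. Helv. 71 (1996), 70--97.

\bibitem[LLZ]{LLZ} F. Liu, X. Liu, X. Zhang, \emph{Analytic Liouville integrable geodesic flow has zero entropy}, arXiv:2610.16640.

\bibitem[MS]{MS} L. Macarini, F. Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. 151 (2011), 103--128.

\bibitem[Man]{Man} A. Manning, \emph{Topological entropy and the first homology group}, in Dynamical Systems, Warwick 1974, Lecture Notes in Math. 468, Springer, 1975, 185--190.

\bibitem[McD]{McD} D. McDuff, \emph{Applications of convex integration to symplectic and contact geometry}, Ann. Inst. Fourier 37 (1987), 107--133.

\bibitem[Mil]{Mil} J. Milnor, \emph{On the cobordism ring $\Omega^*$ and a complex analogue, I}, Amer. J. Math. 82 (1960), 505--521.

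\bibitem[Nek]{Nek} V. Nekrashevych, \emph{Simple groups of dynamical origin}, Ergodic Theory Dynam. Systems 39 (2019), 707--732.

\bibitem[Tai]{Tai} I. A. Taimanov, \emph{Topological obstructions to integrability of geodesic flows on non-simply-connected manifolds}, Math. USSR-Izv. 30 (1988), 403--409.

\bibitem[Vor]{Vor} Ya. Vorobets, \emph{On the commutator group of the group of interval exchange transformations}, Proc. Steklov Inst. Math. 297 (2017), 285--296.

\bibitem[Wil]{Wil} F. W. Wilson, \emph{On the minimal sets of non-singular vector fields}, Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
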